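\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[round]{natbib}
\usepackage{algorithm,algpseudocode}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\algnewcommand\INPUT{\item[\textbf{INPUT:}]}
\algnewcommand\OUTPUT{\item[\textbf{OUTPUT:}]}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\Loc}{\mathrm{Loc}}
\allowdisplaybreaks

\title{Sharp and adaptive nonparametric multivariate\\ change point localization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study change point localization for $T$ independent $p$-dimensional observations with Lipschitz densities, when the change points are at least $\Delta$ apart and each moves the density by at least $\kappa$ in supremum norm. Madrid Padilla, Yu, Wang and Rinaldo solved this problem up to logarithmic factors, with a procedure tuned to $\kappa$ and $\Delta$. We determine the logarithmic factors and the leading constants. For an explicit constant $C_\star$, consistent localization is possible if and only if $\kappa^{p+2}\Delta$ exceeds $\frac{p}{p+2}C_\star\log T$ and is of larger order than $\log(T/\Delta)$, the case of asymptotic equality aside. Throughout this region, the minimax error for localizing $K$ change points with confidence $1-\alpha\to1$ is asymptotic to $C_\star\kappa^{-(p+2)}\log(K/\alpha)$ when $\kappa\to0$. Both constants are attained by one algorithm, which has no tuning parameter other than $\alpha$ and is also rate optimal for every H\"older smoothness. For non-vanishing jumps we identify the exact constant as well, in terms of a Chernoff information.
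\end{abstract}

\section{Introduction}

We observe independent random vectors $X(1),\dots,X(T)\in\R^p$ with unknown densities $f_1,\dots,f_T$. There are unknown integers $1=\eta_0<\eta_1<\dots<\eta_K<\eta_{K+1}=T+1$ such that
\begin{equation}\label{eq:model}
f_t\neq f_{t-1}\quad\Longleftrightarrow\quad t\in\{\eta_1,\dots,\eta_K\}.
\end{equation}
The task is to recover $K$ and the \emph{change points} $\eta_1,\dots,\eta_K$.

For changes in a univariate mean, the optimal rates are known, logarithmic factors included. In particular, localizing all $K$ change points at once costs a factor $\log K$ \citep{ChoKirch,Verzelen}. Sharp detection constants for that model are studied by \citet{JangWalther}.

Less is known in the multivariate nonparametric case. Available methods use energy distances \citep{Matteson}, reproducing kernels \citep{Garreau} or classifiers \citep{Londschien}. For a single change, \citet{HoreB} obtain confidence intervals of optimal order when the likelihood ratio is known, \citet{Ghoshal} obtain an $O_{\Prob}(1)$ error for a fixed unknown pair of densities, and \citet{He} find optimal confidence widths in large and moderate deviation regimes when separate training samples are given. We work in the minimax framework of \citet{MYWR}, which we now describe. Let $V_p$ be the volume of the Euclidean unit ball.

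\begin{assumption}[Model setting]\label{as:model}
The observations are independent and satisfy \eqref{eq:model}. Each $f_t$ belongs to the class $\mathcal F$ of $L$-Lipschitz densities on $\R^p$ that are bounded by $B$, where
\[
0<B\le B_L=\{(p+1)L^p/V_p\}^{1/(p+1)}.
\]
For $k=1,\dots,K$ we write
\[
\kappa_k=\|f_{\eta_k}-f_{\eta_k-1}\|_\infty,\qquad \Delta_k=\min\{\eta_k-\eta_{k-1},\,\eta_{k+1}-\eta_k\},
\]
and we let $\kappa\in(0,B]$ and the positive integer $\Delta$ be lower bounds on all $\kappa_k$ and all $\Delta_k$, respectively.
\end{assumption}

Every $L$-Lipschitz density is bounded by $B_L$, so the choice $B=B_L$ imposes no restriction. \citet{MYWR} state the Lipschitz condition on the union of the supports, but their bias bound applies it on all of $\R^p$, as we do. Supports with a boundary are treated in Section~\ref{sec:holder}. The quantities $p,L,B$ are fixed, while $\kappa,\Delta,K$ may vary with $T$. An estimator is \emph{consistent} if, for some $\epsilon=o(\Delta)$, the event
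\begin{equation}\label{eq:success}
\widehat K=K\quad\text{and}\quad\max_k|\hat\eta_k-\eta_k|\le\epsilon
\end{equation}
has probability tending to one.

Theorem~1 of \citet{MYWR} gives the errors $|\hat\eta_k-\eta_k|\lesssim\kappa_k^{-2}\kappa^{-p}\log T$ when $\kappa^{p+2}\Delta/\log T\to\infty$. It needs a bandwidth of order $\kappa$, search intervals of length $O(\Delta)$, and a threshold that depends on these parameters. The lower bounds in that paper rule out consistency when $\kappa^{p+2}\Delta\lesssim1$, and rule out errors of smaller order than $\kappa^{-(p+2)}$. \citet{MXWMY} allow H\"older densities and mixing data, and measure jumps in $L_2$. They remove the logarithm from the error when $\Delta\asymp T$, with known smoothness and under a stronger signal-to-noise condition. To our knowledge, neither the exact boundary of consistency nor the exact minimax error has been determined.

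\subsection{Summary of the results}

Our results are expressed through the constant
\[
C_\star=\frac{2(p+1)(p+2)(2L)^pB}{V_p}.
\]
As $\kappa\to0$, the least value of $\int(\sqrt f-\sqrt g)^2$ over $f,g\in\mathcal F$ with $\|f-g\|_\infty\ge\kappa$ is asymptotic to $\kappa^{p+2}/C_\star$.

\begin{itemize}
\item We give an algorithm whose only input, besides the data, is a level $\alpha$. For every $\gamma\in(0,1)$, under a condition that pairs each jump with its own spacing, its errors are at most
\[
\{(1+\gamma)C_\star\log(K/\alpha)+C\}\,\kappa_k^{-(p+2)},\qquad k=1,\dots,K,
\]
with probability at least $1-\alpha$; see Theorem~\ref{thm:main}. The bound holds in finite samples. It has $\log(K/\alpha)$ in place of $\log T$, and $\kappa_k^{-p}$ in place of $\kappa^{-p}$.

\item We locate the phase transition. When $3\Delta\le T$, the conditions
\begin{equation}\label{eq:phase}
\liminf_{T\to\infty}\frac{\kappa^{p+2}\Delta}{\log T}\ge\frac{p}{p+2}\,C_\star
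\qquad\text{and}\qquad
\frac{\kappa^{p+2}\Delta}{\log(T/\Delta)}\to\infty
\end{equation}
are necessary for uniform consistency. They are sufficient, for our algorithm, when the inequality is strict; see Theorem~\ref{thm:minimax}.

\item In that whole region we find the minimax localization error up to a factor $1+o(1)$. Our algorithm attains it when $\kappa\to0$. For non-vanishing $\kappa$ the algorithm has the optimal rate, and we attain the exact constant by a further step that uses the model parameters.
\end{itemize}

Section~\ref{sec:method} describes the algorithm and Section~\ref{sec:theory} states the results. All proofs are in the Appendices.

\section{Methodology}\label{sec:method}

The algorithm splits each time window into three parts. The outer part proposes a short list of test functions. The next part uses this list to certify that a change has occurred. The central part is kept for localization.

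\begin{definition}[Windows]
A \emph{window} is a quadruple of integers $W=(m,q,a,b)$, where $m\in\{1,2,4,\dots\}$, $1\le q\le\log T$, and $a<b$ are multiples of $m$ with $b-a\le qm$. We write $n=qm$ and require $[a-m-n,b+m+n)\subset[1,T+1)$. The \emph{core} of $W$ is $[a,b)$ and its \emph{inner interval} is the open real interval $(a-m,b+m)$. Its \emph{validation} and \emph{training} blocks are the sets of integers in
\[
\mathcal V^-=[a-m,a),\quad \mathcal V^+=[b,b+m),\quad \mathcal T^-=[a-m-n,a-m),\quad \mathcal T^+=[b+m,b+m+n).
\]
\end{definition}

To a window and a level $\alpha\in(0,1)$ we attach
\begin{gather*}
\mathcal G=\{(1+1/q)^j:j\in\Z\}\cap[1/n,n],\qquad D=(2q)^p,\qquad M=8q^2D,\\
N_W=2(M+1)|\mathcal G|^2,\qquad \delta_W=\frac{\alpha m^2}{8(q+1)^3T^2},\qquad r_W=\frac{7q}{m}\log\frac{4N_W}{\delta_W}.
\end{gather*}
We use the cone kernel $\phi_{x,h}(y)=(1-\|y-x\|/h)_+$, with centers $x$ in the lattice $(h/q)\Z^p$. For a given $h$, at most $D$ of these functions are nonzero at any point.

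\begin{definition}[Certified Hellinger statistic]\label{def:stat}
For $h\in\mathcal G$ and $x\in(h/q)\Z^p$, let
\[
\hat d_h(x)=\frac1n\sum_{t\in\mathcal T^+}\phi_{x,h}(X(t))-\frac1n\sum_{t\in\mathcal T^-}\phi_{x,h}(X(t)).
\]
For $\varsigma=\pm1$, let $S_{h,\varsigma}$ consist of the $M$ lattice points with the largest positive values of $\varsigma\hat d_h$, or of all points with a positive value if there are fewer than $M$. Let $\Psi_W$ be the list of the functions
\[
\varsigma\lambda\phi_{x,h}\quad(x\in S_{h,\varsigma})\qquad\text{and}\qquad\frac{\varsigma\lambda}{D}\sum_{x\in S_{h,\varsigma}}\phi_{x,h},
\]
for $h\in\mathcal G$, $\lambda\in\mathcal G\cap(0,1]$ and $\varsigma=\pm1$. With $F(z)=e^z-1+z^2/q$, put
\[
A^-(\psi)=r_W+\frac1m\sum_{t\in\mathcal V^-}F(\psi(X(t))),\qquad
A^+(\psi)=r_W+\frac1m\sum_{t\in\mathcal V^+}F(-\psi(X(t))).
\]
Let $\hat\psi$ minimize $A^-+A^+$ over $\Psi_W$. The \emph{statistic} and the \emph{score} of $W$ are
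\[
\widehat J_W=-A^-(\hat\psi)-A^+(\hat\psi),\qquad \chi_W=\hat\psi+\{A^+(\hat\psi)-A^-(\hat\psi)\}/2.
\]
\end{definition}

Ties are always broken by a fixed rule. The list $\Psi_W$ has at most $N_W$ members, each bounded by $1$ in absolute value. The statistic $\widehat J_W$ is a lower confidence bound for the squared Hellinger distance between the two validation distributions. The score plays the role of half their log-likelihood ratio.

\begin{definition}[Locator]
Let $\xi=(\xi_t)_{t\in\Z}$ equal a negative constant near $-\infty$ and a positive constant near $+\infty$. For integers $q,v\ge1$, define $(Z_j)_{j\in\Z}$ by
\[
Z_0=0,\qquad Z_{j+1}-Z_j=\sum_{jv\le t<(j+q)v}\xi_t.
\]
With $\hat\jmath$ the smallest minimizer of $Z_j$, set $\Loc(\xi,q,v)=\{\hat\jmath+(q-1)/2\}v$.
\end{definition}

For a window with $\widehat J_W>0$, let $\xi^W_t=\chi_W(X(t))$ on the core, $\xi_t^W=-\widehat J_W/2$ for $t<a$, and $\xi_t^W=\widehat J_W/2$ for $t\ge b$.

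\begin{algorithm}[htbp]
\caption{Adaptive nonparametric change point localization}\label{alg}
\begin{algorithmic}
\INPUT The sample $\{X(t)\}_{t=1}^T$ and a level $\alpha\in(0,1)$.
\State Go through the inner intervals of the windows with $\widehat J_W>0$, from shortest to longest. Keep each one that is disjoint from those already kept.
\State Label the kept intervals $(s_1,e_1),\dots,(s_{\widehat K},e_{\widehat K})$ from left to right. Set $e_0=1$, $s_{\widehat K+1}=T+1$.
\For{$k=1,\dots,\widehat K$}
\State $\widehat\Delta_k\leftarrow\min\{s_k-e_{k-1},\,s_{k+1}-e_k\}$
\For{all powers of two $m\le T$}
\State $q\leftarrow\lfloor\widehat\Delta_k/m\rfloor-2$, \quad $W\leftarrow(m,\,q,\,m\lfloor s_k/m\rfloor,\,m\lceil e_k/m\rceil)$
\If{$W$ is a window and $\widehat J_W>0$}
\State Call $W$ a \emph{candidate} for $k$.
\State $\ell_q\leftarrow\log\{16\widehat K(q+1)^5/\alpha\}$, \quad $v_W\leftarrow\lceil2\ell_q/(q\widehat J_W)\rceil$
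\EndIf
\EndFor
\State Choose the candidate $W$ that minimizes $(q+1)v_W/2$, and call this minimum $\hat\epsilon_k$.
\State $\hat\eta_k\leftarrow$ the integer in $(s_k,e_k)$ closest to $\Loc(\xi^W,q,v_W)$
\State (If there is no candidate, take any integer $\hat\eta_k\in(s_k,e_k)$ and $\hat\epsilon_k=e_k-s_k$.)
\EndFor
\OUTPUT $\widehat K$, the estimates $\hat\eta_k$ and the error bounds $\hat\epsilon_k$.
\end{algorithmic}
\end{algorithm}

There are at most $qT/m$ windows with given $(m,q)$, and each observation contributes to at most $D$ lattice points per bandwidth. The running time is therefore $T$ times a power of $\log T$ that depends on $p$. The numerical constants were chosen to keep the proofs short, and we make no claim about practical performance.

Several ingredients are borrowed. The cone is the optimal kernel for supremum norm testing over Lipschitz classes \citep{LepskiTsybakov,DS,Rohde}. Definition~\ref{def:stat} uses the variational representation of divergences \citep{NWJ}. Learned scores appear in \citet{Londschien} and, with sample splitting, in \citet{HoreA}. Giving priority to short significant intervals follows \citet{Baranowski} and \citet{Pilliat}. The locator adapts the idea of \citet{Huber} of building an interval estimate from tests between its two endpoints.

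\section{Theory}\label{sec:theory}

We first bound the errors of Algorithm~\ref{alg}. We then show that the leading constants in its signal-to-noise condition and in its error cannot be reduced. We write $\log_+=\max\{\log,0\}$.

\subsection{Optimal change point localization}

\begin{theorem}\label{thm:main}
For every $\gamma\in(0,1)$ there is a constant $C=C(\gamma,p,L,B)$ with the following property. Let $\alpha\in(0,1)$, let Assumption~\ref{as:model} hold, and suppose that
\begin{equation}\label{eq:snr}
\kappa_k^{p+2}\Delta_k\ge(1+\gamma)\,C_\star\,p\log_+\frac1{\kappa_k}+C\log\frac{T}{\alpha\Delta_k},\qquad k=1,\dots,K.
\end{equation}
Then, with probability at least $1-\alpha$, Algorithm~\ref{alg} returns $\widehat K=K$ and
\begin{equation}\label{eq:error}
|\hat\eta_k-\eta_k|\le\hat\epsilon_k\le\frac{(1+\gamma)\,C_\star\log(K/\alpha)+C}{\kappa_k^{p+2}},\qquad k=1,\dots,K.
\end{equation}
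Even without \eqref{eq:snr}, we have $\Prob(\widehat K\le K)\ge1-\alpha$.
\end{theorem}

The algorithm does not depend on $\gamma$, $L$, $B$, $\kappa$ or $\Delta$. Under \eqref{eq:snr}, the intervals $\hat\eta_k\pm\hat\epsilon_k$ are simultaneous confidence intervals.

To compare with \citet{MYWR}, take $\alpha=T^{-c}$. Then \eqref{eq:snr} holds once $\kappa^{p+2}\Delta$ exceeds a constant multiple of $\log T$, and \eqref{eq:error} is of order $\kappa_k^{-(p+2)}\log T$. This is smaller than their bound by the factor $(\kappa/\kappa_k)^p$, which can be polynomially small in $T$. For fixed $\alpha$ and bounded $K$, the logarithm disappears as well.

\subsection{Change point localization versus two-sample testing}

The first term in \eqref{eq:snr} pays for finding the place where two densities differ, among about $\kappa_k^{-p}$ possible places. It would be needed even if $\eta_k$ were known. After reparametrization, it is the sharp two-sample testing boundary of \citet{Rohde}, for samples of size $\Delta_k$ with pooled density at level $B$. The second term pays for the search in time. Its constant does not affect the phase transition, because consistency already forces $\kappa^{p+2}\Delta\gg\log(T/\Delta)$.

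Thus localization is fully efficient as soon as testing is possible. This needs an argument, because just above the testing boundary the largest value of $\hat d_h$ may come from a weak peak helped by noise, and localizing with that peak would lose a constant factor. The list $\Psi_W$ avoids the loss. Either the highest peak is among the top $M$ lattice points, or the top $M$ points all carry some signal, and then their sum is at least as informative as the least favorable peak.

\subsection{Minimax lower bounds}

Let $\mathcal Q=\mathcal Q(T,\Delta,\kappa)$ be the set of joint laws that satisfy Assumption~\ref{as:model}, and let $\mathcal Q_K$ be its subset with exactly $K$ change points. For $\mathcal Q'\subset\mathcal Q$, the \emph{minimax error} $\epsilon^*_\alpha(\mathcal Q')$ is the infimum of those $\epsilon\ge0$ for which some estimator satisfies \eqref{eq:success} with probability at least $1-\alpha$ under every $P\in\mathcal Q'$. The estimator may use all the parameters of the class. Constants below may depend on $p,L,B$.

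\begin{lemma}\label{lem:snr}
For every $\gamma\in(0,1)$ there is $\kappa_\gamma>0$ such that, if $\kappa\le\kappa_\gamma$, $3\Delta\le T$ and
\[
\kappa^{p+2}\Delta\le(1-\gamma)\,C_\star\log\frac{T}{\Delta\kappa^p},
\]
then $\inf_{\widehat K}\sup_{P\in\mathcal Q}P(\widehat K\ne K)\ge1/2-\gamma$.
\end{lemma}

\begin{lemma}\label{lem:loc}
Let $\alpha\le1/10$, $K\ge1$ and $(2K+1)\Delta\le T$.
\begin{itemize}
\item[(i)] There is $c>0$ such that, for all $\kappa\in(0,B]$,
\[
\epsilon^*_\alpha(\mathcal Q_K)\ge\tfrac12\min\bigl\{\Delta,\ \lfloor c\,\kappa^{-(p+2)}\log(K/\alpha)\rfloor\bigr\}.
\]
\item[(ii)] For every $\gamma\in(0,1)$ there are $\kappa_\gamma,C_\gamma>0$ such that, for $\kappa\le\kappa_\gamma$,
\[
\epsilon^*_\alpha(\mathcal Q_K)\ge\min\left\{\frac\Delta2,\ \frac{(1-\gamma)\,C_\star\log(K/\alpha)-C_\gamma}{\kappa^{p+2}}\right\}.
\]
\end{itemize}
\end{lemma}

To cover non-vanishing jumps, put $\rho_s(f,g)=\int f^{1-s}g^s$. The Chernoff information of a pair, and its least value over the class, are
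\[
\Ch(f,g)=-\log\inf_{0<s<1}\rho_s(f,g),\qquad
\Ch(\kappa)=\inf\{\Ch(f,g):f,g\in\mathcal F,\ \|f-g\|_\infty\ge\kappa\}.
\]

\begin{theorem}\label{thm:minimax}
Let $T\to\infty$, with $3\Delta\le T$.
\begin{itemize}
\item[(a)] If some estimator is consistent uniformly over $\mathcal Q$, then \eqref{eq:phase} holds.
\item[(b)] Suppose that \eqref{eq:phase} holds with strict inequality. Let $\alpha\to0$ with $\log(1/\alpha)=o(\kappa^{p+2}\Delta)$. Then Algorithm~\ref{alg} is consistent uniformly over $\mathcal Q$.
\item[(c)] Under the conditions of (b), for any sequence $K\ge1$ with $(2K+1)\Delta\le T$,
\[
\epsilon^*_\alpha(\mathcal Q_K)=(1+o(1))\log(K/\alpha)\times
\begin{cases}
C_\star\,\kappa^{-(p+2)}&\text{if }\kappa\to0,\\
1/\{2\,\Ch(\kappa_0)\}&\text{if }\kappa\to\kappa_0>0.
\end{cases}
\]
The same formulas hold for $\epsilon_\alpha^*(\mathcal Q)$ with $T/\Delta$ in place of $K$. When $\kappa\to0$, they are attained by Algorithm~\ref{alg}.
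\end{itemize}
\end{theorem}

Every sequence of jump sizes has a subsequence covered by (c). We do not decide whether consistency is possible when the first condition in \eqref{eq:phase} holds with equality. We also do not know whether Algorithm~\ref{alg} itself attains the constant for $\kappa_0>0$.

\subsection{Other smoothness classes}\label{sec:holder}

For $\beta,L,B>0$, let $\mathcal F_\beta$ be the class of densities $f\le B$ such that $|f(y)-\Pi_x(y)|\le L\|y-x\|^\beta$ for all $x,y\in\R^p$. Here $\Pi_x$ is the Taylor polynomial of $f$ at $x$ whose degree is the largest integer less than $\beta$.

\begin{corollary}\label{cor:holder}
Replace $\mathcal F$ by $\mathcal F_\beta$ and let $\alpha\le1/10$. There are $c,C>0$, depending on $\beta,p,L,B$, such that the following hold.
\begin{itemize}
\item[(i)] If $\kappa_k^{2+p/\beta}\Delta_k\ge C\log(T/\alpha)$ for all $k$, then with probability at least $1-\alpha$ Algorithm~\ref{alg} returns $\widehat K=K$ and $|\hat\eta_k-\eta_k|\le C\kappa_k^{-(2+p/\beta)}\log(K/\alpha)$ for all $k$.
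\item[(ii)] Let $\kappa\le c$ and $3\Delta\le T$. Then Lemma~\ref{lem:loc}(i) holds with $2+p/\beta$ in place of $p+2$. If $\kappa^{2+p/\beta}\Delta\le c\log T$, then $\inf_{\widehat K}\sup_{P\in\mathcal Q}P(\widehat K\ne K)\ge1/4$.
\end{itemize}
Part (i) with $\beta=1$ also holds for densities bounded by $B$ that are $L$-Lipschitz on a set $\mathcal X$ and vanish outside it, provided that every ball of radius $r\le1$ centered in $\mathcal X$ contains a ball of radius $c_{\mathcal X}r$ lying in $\mathcal X$. In that case $C$ also depends on $c_{\mathcal X}>0$.
\end{corollary}

On supports of bounded measure, the supremum norm dominates a multiple of the $L_2$ norm. For independent data, part (i) therefore gives the rate of \citet{MXWMY} without knowledge of $\beta$ and without requiring $\Delta\asymp T$.

\appendix

\section{Large probability events}\label{app:A}

We prove the upper bound in a form that also covers Corollary~\ref{cor:holder}. Fix $\beta,c_0,B>0$. Two densities $f,g:\R^p\to[0,B]$ have a \emph{peak of height $\kappa$} if, with $R=c_0\kappa^{1/\beta}$ and for some $x_0$, one of the functions $\pm(g-f)$ is at least $\kappa\phi_{x_0,R}$ on the ball of radius $R$ around $x_0$. This forces $\kappa\le B$. Put
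\[
\omega_p=\|\phi_{0,1}\|_2^2=\frac{2V_p}{(p+1)(p+2)},\qquad H(\kappa)=\frac{\omega_p\kappa^2R^p}{4B}.
\]
If $f,g\in\mathcal F$, then $g-f$ is $2L$-Lipschitz and vanishes at infinity. So there is a peak of height $\|g-f\|_\infty$ with $\beta=1$ and $c_0=1/(2L)$, and in this case $H(\kappa)=\kappa^{p+2}/C_\star$.

Lemma~\ref{lem:valid} shows that the certificate $\widehat J_W$ is valid. Lemma~\ref{lem:union} is a union bound over an infinite lattice. Lemma~\ref{lem:screen} shows that $\widehat J_W$ is at least about $H(\kappa)$ at a change point. For a bounded function $\psi$, write
\begin{equation}\label{eq:J}
J(\psi)=\int(1-e^{\psi})f+\int(1-e^{-\psi})g=\int\{(g-f)\sinh\psi-(f+g)(\cosh\psi-1)\}.
\end{equation}

\begin{lemma}\label{lem:valid}
Let $W$ be a window such that $f_t=f$ on $\mathcal V^-$ and $f_t=g$ on $\mathcal V^+$. There is an event $\mathcal A_W$ of probability at least $1-\delta_W$, determined by the training and validation blocks, on which
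\begin{gather}
\int e^{\chi_W}f\le e^{-\widehat J_W/2},\qquad\int e^{-\chi_W}g\le e^{-\widehat J_W/2},\label{eq:moments}\\
\widehat J_W\ge\max_{\psi\in\Psi_W}\Bigl\{J(\psi)-\frac2q\int\psi^2(f+g)\Bigr\}-4r_W.\label{eq:oracle}
\end{gather}
If $f=g$, then $\widehat J_W\le0$ on $\mathcal A_W$.
\end{lemma}

\begin{proof}
Condition on the training blocks and put $\ell=\log(4N_W/\delta_W)$. We have $|F(z)|\le3|z|$ for $|z|\le1$. Fix $\psi\in\Psi_W$. By Bernstein's inequality \citep[Section~2.8]{BLM}, with probability at least $1-2e^{-\ell}$ the average of $F(\psi(X(t)))$ over $\mathcal V^-$ differs from its mean by at most
\[
\Bigl(\frac{18\ell}{m}\int\psi^2f\Bigr)^{1/2}+\frac{2\ell}m\le\frac1q\int\psi^2f+r_W.
\]
The mean is $\int(e^\psi-1)f+q^{-1}\int\psi^2f$, so this gives
\[
0\le A^-(\psi)-\int(e^\psi-1)f\le\frac2q\int\psi^2f+2r_W.
\]
The same holds with $A^+(\psi)$, $e^{-\psi}$ and $g$. Let $\mathcal A_W$ be the event that these inequalities hold for all $\psi\in\Psi_W$. Its complement has probability at most $4N_We^{-\ell}=\delta_W$.

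The upper inequalities give \eqref{eq:oracle}. The lower ones give $\int e^{\hat\psi}f\le e^{A^-(\hat\psi)}$ and $\int e^{-\hat\psi}g\le e^{A^+(\hat\psi)}$, which is \eqref{eq:moments}. They also give $\widehat J_W\le J(\hat\psi)$, and $J\le0$ when $f=g$.
\end{proof}

\begin{lemma}\label{lem:union}
Let $(\zeta_x)$ be a countable family of random variables, each a finite sum of independent centered variables with values in $[-1,1]$. Suppose that their variances satisfy $\sigma_x^2\le\sigma^2$ and $\sum_x\sigma_x^2\le V$. If $\sqrt2\,\sigma\le u\le\sigma^2$, then
\[
\Prob\Bigl(\sup_x|\zeta_x|>u\Bigr)\le\frac{4V}{\sigma^2}\exp\Bigl\{-\Bigl(1-\frac u{\sigma^2}\Bigr)\frac{u^2}{2\sigma^2}\Bigr\}.
\]
\end{lemma}

\begin{proof}
Let $\theta=u/\sigma^2\le1$ and $y=e^\theta-1-\theta\le\theta^2(1+\theta)/2$. Bennett's bound $\E e^{\pm\theta\zeta_x}\le e^{\sigma_x^2y}$ and convexity give
\[
\E\cosh(\theta\zeta_x)-1\le e^{\sigma_x^2y}-1\le(\sigma_x^2/\sigma^2)\,e^{\sigma^2y}.
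\]
Since $\theta u\ge2$, we have $\cosh(\theta u)-1\ge e^{\theta u}/4$. Apply Markov's inequality to $\cosh(\theta\zeta_x)-1$ and sum over $x$.
\end{proof}

For $q\ge8$ let $\vartheta_q=(1-7/q)\{(1+1/q)(1+\sqrt p/q)\}^{-(p+2)}$. Note that $\vartheta_q\to1$ as $q\to\infty$.

\begin{lemma}\label{lem:screen}
For each $q\ge8$ there is $C_q=C_q(p,B,\beta,c_0)$ with the following property. Let $W=(m,q,a,b)$ be a window with $f_t=f$ on $\mathcal T^-\cup\mathcal V^-$ and $f_t=g$ on $\mathcal V^+\cup\mathcal T^+$. Suppose that $f,g$ have a peak of height $\kappa$ and that
\begin{equation}\label{eq:screen}
\vartheta_q\,nH(\kappa)\ge(p/\beta)\log_+(1/\kappa)+C_q\log(1/\delta_W).
\end{equation}
Then there is an event $\mathcal B_W$ of probability at least $1-\delta_W$ such that $\widehat J_W\ge\vartheta_qH(\kappa)$ on $\mathcal A_W\cap\mathcal B_W$.
\end{lemma}

\begin{proof}
Write $H=H(\kappa)$ and $d=g-f$. The construction is symmetric under exchanging the two sides and changing signs, so we may assume that the peak is one of $d$. Constants $C'$ depend on $q,p,B,\beta,c_0$ but not on $C_q$, which we take large. By \eqref{eq:screen}, $nH\ge C_q$.

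\medskip\noindent\textbf{Step 1.} We move the peak to the lattice. Since $\kappa\le B$, we have $H\le C'\min\{1,\kappa,R\}$ and $R\le C'$. Hence the three numbers $R/(1+\sqrt p/q)$, $\kappa'/(2B)$ and $\kappa'/(8qB)$ used below lie in $[2/n,n]$. Each can therefore be rounded down to an element of $\mathcal G$, losing at most a factor $1+1/q$.

Let $h\in\mathcal G$ be the rounding of $R/(1+\sqrt p/q)$. Put
\[
\phi_x=\phi_{x,h},\qquad \omega=\|\phi_x\|_2^2=\omega_ph^p,\qquad\kappa'=\frac{\kappa h}R,\qquad\mu=\kappa'\omega,\qquad H'=\frac{\kappa'^2\omega}{4B}.
\]
Then $H'=(h/R)^{p+2}H$, so $(1-7/q)H'\ge\vartheta_qH$. The lattice point $x^*$ nearest to $x_0$ satisfies $\|x^*-x_0\|\le\sqrt p\,h/q\le R-h$. It follows that $d\ge\kappa'\phi_{x^*}$ wherever $\phi_{x^*}>0$, and so $\int d\phi_{x^*}\ge\mu$.

\medskip\noindent\textbf{Step 2.} We control the training statistics. Let $\zeta_x=n\{\hat d_h(x)-\int d\phi_x\}$. Its variance is at most $n\int(f+g)\phi_x^2$. So Lemma~\ref{lem:union} applies with $\sigma^2=2nB\omega$ and $V=2nD$. Note that
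\[
n\mu/\sigma^2\le\kappa/(2B)\le1/2,\qquad (n\mu)^2/(2\sigma^2)=nH'.
\]
Take $u=(1-2/q)n\mu$, for which $u^2/(2\sigma^2)\ge\vartheta_qnH$. By \eqref{eq:screen},
\[
\Prob\Bigl(\sup_x|\zeta_x|>u\Bigr)\le C'\kappa^{-p/\beta}\exp\Bigl\{-\Bigl(1-\frac\kappa{2B}\Bigr)\frac p\beta\log_+\frac1\kappa\Bigr\}\,\delta_W^{C_q/2}\le C'\delta_W^{C_q/2},
\]
because $\kappa\log_+(1/\kappa)\le1$. Applied to $\zeta_{x^*}$ alone, the lemma gives
\[
\Prob(|\zeta_{x^*}|>n\mu/q)\le4\exp\{-nH'/(2q^2)\}.
\]
As $\delta_W\le1/64$, both bounds are at most $\delta_W/2$ for large $C_q$. Let $\mathcal B_W$ be the event that neither deviation occurs. On $\mathcal B_W$ we have $\hat d_h(x^*)\ge(1-1/q)\mu>0$.

\medskip\noindent\textbf{Step 3.} We show that on $\mathcal B_W$ some $\psi\in\Psi_W$ satisfies
\begin{equation}\label{eq:witness}
J(\psi)-\frac2q\int\psi^2(f+g)\ge(1-6/q)H'.
\end{equation}
Write $S=S_{h,+1}$.

Suppose first that $x^*\in S$. Take $\psi=\lambda\phi_{x^*}$, where $\lambda$ is the rounding of $\kappa'/(2B)$. Then $d\ge2B\psi$ wherever $\psi>0$, and $f+g\le2B$. By \eqref{eq:J} and the inequality $z\sinh z-\cosh z+1\ge z^2/2$, we get $J(\psi)\ge B\|\psi\|_2^2$. The left side of \eqref{eq:witness} is thus at least
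\[
(1-4/q)B\lambda^2\omega\ge(1-4/q)(1+1/q)^{-2}H'\ge(1-6/q)H'.
\]

Suppose next that $x^*\notin S$. Then $|S|=M$, and every $x\in S$ has $\hat d_h(x)\ge(1-1/q)\mu$. On $\mathcal B_W$ this implies $\int d\phi_x\ge\mu/q$. Take $\psi=(\lambda/D)\sum_{x\in S}\phi_x$, where $\lambda$ is the rounding of $\kappa'/(8qB)$. The Cauchy--Schwarz inequality gives $\|\psi\|_2^2\le\lambda^2M\omega/D$. Since $e^z-1\le z+z^2$ for $|z|\le1$, the left side of \eqref{eq:witness} is at least
\[
\int d\psi-4B\|\psi\|_2^2\ge\frac{M\omega\lambda}D\Bigl(\frac{\kappa'}q-4B\lambda\Bigr)\ge\frac{M\omega}{D}\cdot\frac{\kappa'}{16qB}\cdot\frac{\kappa'}{2q}=H'.
\]

\medskip\noindent\textbf{Step 4.} We bound the cost of validation. By \eqref{eq:screen},
\[
\log n=\log(nH)+\log(1/H)\le nH+C'+(2+p/\beta)\log_+(1/\kappa)\le C'nH.
\]
Since $|\mathcal G|\le1+4q\log n$, we obtain
\[
4r_W=\frac{28q^2}{n}\log\frac{4N_W}{\delta_W}\le\frac{28q^2}n\Bigl\{C'+2\log(nH)+\frac{nH}{C_q}\Bigr\}.
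\]
As $nH\ge C_q$, this is at most $H'/q$ for large $C_q$. Now \eqref{eq:oracle} and \eqref{eq:witness} give $\widehat J_W\ge(1-7/q)H'\ge\vartheta_qH$.
\end{proof}

\section{The localization lemma and the proof of Theorem~\ref{thm:main}}\label{app:B}

\begin{lemma}\label{lem:locator}
Let $(\xi_t)_{t\in\Z}$ be independent variables for which the locator is defined. Let $\eta\in\Z$ and $\theta,\theta',J>0$, and suppose that
\[
\E e^{\theta\xi_t}\le e^{-J/2}\quad(t<\eta),\qquad\E e^{-\theta'\xi_t}\le e^{-J/2}\quad(t\ge\eta).
\]
If $\ell\ge1$ and $v=\lceil2\ell/(qJ)\rceil$, then $|\Loc(\xi,q,v)-\eta|\le(q+1)v/2-1$ with probability at least $1-4qe^{-\ell}$.
\end{lemma}

\begin{proof}
Let $j_+=\lceil\eta/v\rceil$ and $j_-=\lfloor\eta/v\rfloor-q+1$. For $i\ge1$, the difference $Z_{j_++i}-Z_{j_+}$ is a sum of $iqv$ terms $\xi_t$ with $t\ge\eta$, in which each $t$ occurs at most $\min\{i,q\}$ times. Dividing by $\min\{i,q\}$ gives $\sum_tw_t\xi_t$ with $w_t\in[0,1]$ and $\sum_tw_t=\max\{i,q\}v$. By the inequalities of Markov and Jensen,
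\[
\Prob(\hat\jmath=j_++i)\le\Prob\Bigl(\sum_tw_t\xi_t\le0\Bigr)\le\prod_t(\E e^{-\theta'\xi_t})^{w_t}\le e^{-\max\{i,q\}\ell/q}.
\]
Summing over $i$ gives $\Prob(\hat\jmath>j_+)\le(q+q/\ell)e^{-\ell}\le2qe^{-\ell}$.

The differences $Z_{j_-}-Z_{j_--i}$ involve only $t<\eta$, so the same argument gives $\Prob(\hat\jmath<j_-)\le2qe^{-\ell}$. If $j_-\le\hat\jmath\le j_+$, then $(\hat\jmath-1)v<\eta<(\hat\jmath+q)v$. This interval has integer endpoints and midpoint $\Loc(\xi,q,v)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We assume only that the densities on the two sides of $\eta_k$ have a peak of some height $\kappa_k$, and that, with $H_k=H(\kappa_k)$,
\begin{equation}\label{eq:gsnr}
\Delta_kH_k\ge(1+\gamma)\frac p\beta\log_+\frac1{\kappa_k}+C\log\frac T{\alpha\Delta_k},\qquad k=1,\dots,K.
\end{equation}
For large $C=C(\gamma,p,B,\beta,c_0)$, we show that with probability at least $1-\alpha$,
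\begin{equation}\label{eq:gerror}
\widehat K=K\quad\text{and}\quad|\hat\eta_k-\eta_k|\le\hat\epsilon_k\le\{(1+\gamma)\log(K/\alpha)+C\}/H_k\quad\text{for all }k.
\end{equation}
The theorem is the case $\beta=1$, $c_0=1/(2L)$.

\medskip\noindent\textbf{Step 1.} We define the main event. Choose an integer $q_0\ge23$ such that
\begin{equation}\label{eq:q0}
(1+\gamma)\,\vartheta_q\min\{1-15/q_0,\ (1+1/q)^{-1}\}\ge1\qquad\text{for all }q\ge q_0-15.
\end{equation}
Since $\Delta_k\le T/2$ and $H_k\le H(B)$, condition \eqref{eq:gsnr} with $C$ large gives $\Delta_k\ge e^{2q_0}$. Let $m_k$ be the power of two with $q_0m_k\le\Delta_k<2q_0m_k$.

Call a window \emph{clean for $k$} if $a\le\eta_k\le b$ and all its blocks lie in $[\eta_{k-1},\eta_{k+1})$. Such a window has $(q+1)m\le\Delta_k$. Call it \emph{good for $k$} if also $m=m_k$ and $q\ge\Delta_k/m_k-15$. A good window satisfies
\[
q_0-15\le q<2q_0,\qquad n\ge(1-15/q_0)\Delta_k,\qquad \log(1/\delta_W)\le C(q_0)\log\{T/(\alpha\Delta_k)\}.
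\]
So \eqref{eq:gsnr} and \eqref{eq:q0} imply \eqref{eq:screen} for it when $C$ is large.

Let $\mathcal A$ be the intersection of the events $\mathcal A_W$ over all windows to which Lemma~\ref{lem:valid} applies. Let $\mathcal B$ be the intersection of the events $\mathcal B_W$ over all good windows. We have
\[
\sum_W\delta_W\le\sum_{m,q}\frac{qT}m\cdot\frac{\alpha m^2}{8(q+1)^3T^2}\le\frac\alpha4,
\]
so $\Prob(\mathcal A\cap\mathcal B)\ge1-\alpha/2$. On $\mathcal A$, the inner interval of every window with $\widehat J_W>0$ contains a change point. Hence $\widehat K\le K$ on $\mathcal A$, and this does not use \eqref{eq:gsnr}.

\medskip\noindent\textbf{Step 2.} We show that, on $\mathcal A\cap\mathcal B$,
\begin{equation}\label{eq:detect}
\widehat K=K,\qquad \eta_k\in(s_k,e_k),\qquad e_k-s_k\le3m_k,\qquad(1-6/q_0)\Delta_k\le\widehat\Delta_k\le\Delta_k.
\end{equation}
The choice $m=m_k$, $q=\lfloor\Delta_k/m\rfloor-2$, $a=m\lfloor\eta_k/m\rfloor$, $b=a+m$ gives a good window, so its statistic is positive. Its inner interval contains $\eta_k$ and has length $3m_k$. It therefore meets a kept interval of length at most $3m_k$. That kept interval contains a change point, and all its points are within $6m_k<\Delta_k$ of $\eta_k$. So it contains $\eta_k$ and no other change point.

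Together with $\widehat K\le K$, this proves the first three claims. The last one follows because $m_k$ is at most $1/q_0$ times the length of either segment adjacent to $\eta_k$.

\medskip\noindent\textbf{Step 3.} We show that all candidates localize correctly. Let $\mathcal W_k$ be the deterministic set of windows that are clean for $k$ and satisfy $(q+3)m>\Delta_k/2$. A candidate for $k$ extends at most $(q+2)m\le\widehat\Delta_k$ beyond $(s_k,e_k)$ on each side, and has $(q+3)m>\widehat\Delta_k$. So it belongs to $\mathcal W_k$ when \eqref{eq:detect} holds.

For a given $q$, a member of $\mathcal W_k$ has $\Delta_k/(2q+6)<m\le\Delta_k/(q+1)$. This leaves at most two values of $m$. For each of them there are at most $(q+1)^2$ choices of $(a,b)$.

Fix $W\in\mathcal W_k$, and define $\ell_q$ and $v_W$ using the true $K$. The core is independent of $(\mathcal A_W,\widehat J_W,\chi_W)$. Condition on the training and validation blocks, and apply Lemma~\ref{lem:locator} using \eqref{eq:moments}. It shows that the event
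\[
\mathcal A_W\cap\{\widehat J_W>0\}\cap\{|\Loc(\xi^W,q,v_W)-\eta_k|>(q+1)v_W/2-1\}
\]
has probability at most $4qe^{-\ell_q}$. The sum of these bounds over $k$ and $W\in\mathcal W_k$ is at most
\[
K\sum_{q\ge1}2(q+1)^2\cdot\frac{4q\alpha}{16K(q+1)^5}\le\frac\alpha2.
\]
Thus, with probability at least $1-\alpha$, the event $\mathcal A\cap\mathcal B$ holds and none of these events occurs. Rounding to the nearest integer in $(s_k,e_k)$ adds at most $1/2$ to the error. Hence $|\hat\eta_k-\eta_k|\le\hat\epsilon_k$ for all $k$.

\medskip\noindent\textbf{Step 4.} We bound $\hat\epsilon_k$ on $\mathcal A\cap\mathcal B$. By \eqref{eq:detect}, the quadruple formed by the algorithm at $m=m_k$ satisfies
\[
q\ge(1-6/q_0)\Delta_k/m_k-3\ge\Delta_k/m_k-15,\qquad q<2q_0\le\log T,\qquad b-a\le5m_k\le qm_k.
\]
It is therefore a good window. It is a candidate, because $\widehat J_W\ge\vartheta_qH_k>0$. By \eqref{eq:q0},
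\[
\hat\epsilon_k\le\frac{(1+1/q)\ell_q}{\vartheta_qH_k}+\frac{q+1}2\le\frac{(1+\gamma)\log\{16(2q_0)^5K/\alpha\}}{H_k}+q_0.
\]
Since $H_k\le H(B)$, this gives \eqref{eq:gerror}.
\end{proof}

\section{Proofs of Lemmas~\ref{lem:snr} and \ref{lem:loc}}\label{app:C}

Here $H=\kappa^{p+2}/C_\star$. For $0<B'\le B$ let
\[
\pi_{B'}(x)=\min\{B',(u-L\|x\|)_+\},
\]
with $u$ chosen so that the integral is one. At $u=B'$ the integral is $(B'/B_L)^{p+1}$. So $u\ge B'$, with strict inequality if $B'<B$, and $\pi_{B'}\in\mathcal F$.

Fix a small $\nu>0$. Choose $B'<B$ and $A\ge1$ with $(B/B')(1+A^{-p})\le1+\nu$. The density $f_0=\pi_{B'}$ equals $B'$ on a ball $U$. With $R=\kappa/(2L)$ and $\|y\|=(A+1)R$, put
\[
d=\kappa(\phi_{0,R}-A^{-p}\phi_{y,AR}).
\]
This function is $2L$-Lipschitz, has integral zero and has supremum norm $\kappa$. For small $\kappa$ there are $N_0\ge c_\nu\kappa^{-p}$ translates $d_j$ of $d$ with disjoint supports inside $U$. Let $z_j=d_j/(2B')$. For small $\kappa$ we have $f_0(1\pm z_j)=f_0\pm d_j/2\in\mathcal F$, and
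\begin{equation}\label{eq:z}
\int z_jf_0=0,\qquad\|z_j\|_\infty=\frac{\kappa}{2B'},\qquad\iota:=\int z_j^2f_0=\frac B{B'}(1+A^{-p})H\le(1+\nu)H.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:snr}]
We truncate a mixture likelihood ratio, as is usual in supremum norm testing \citep[cf.][]{LepskiTsybakov,DS}.

Let $f_\infty$ be a translate of $f_0$ whose support is disjoint from that of $f_0$. Divide time into $G=\lfloor T/(3\Delta)\rfloor$ groups of length $3\Delta$, followed by a remainder. Under $P_0$, the first $2\Delta$ observations of each group have density $f_0$, and all others have density $f_\infty$. The law $P_{ij}$ differs only in group $i$, where the first $\Delta$ observations have density $f_0(1-z_j)$ and the next $\Delta$ have density $f_0(1+z_j)$. All these laws are in $\mathcal Q$, and each $P_{ij}$ has one more change point than $P_0$.

There are $N=GN_0\ge c_\nu T/(6\Delta\kappa^p)$ alternatives. Choose $\nu$ small in terms of $\gamma$, and then $\kappa_\gamma$ small. The hypothesis of the lemma then gives
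\begin{equation}\label{eq:weak}
(1+\nu)^2\Delta\iota\le(1-2\nu)\log N.
\end{equation}
Let $Y_{ij}=dP_{ij}/dP_0$. For distinct pairs we have $\E_0Y_{ij}Y_{i'j'}=1$. This follows from independence if $i\ne i'$, and from $z_jz_{j'}=0$ and \eqref{eq:z} otherwise. For small $|z|$,
\[
(1+z)^{1+\nu}\le1+(1+\nu)z+\nu(1+\nu)^2z^2/2.
\]
Hence $\E_0Y_{ij}^{1+\nu}\le\exp\{\nu(1+\nu)^2\Delta\iota\}\le N^{\nu(1-2\nu)}$.

Let $\widetilde Y=N^{-1}\sum_{i,j}Y_{ij}\mathbf 1\{Y_{ij}\le N^{1-\nu}\}$. The preceding bounds give $\E_0\widetilde Y\ge1-N^{-\nu^2}$ and $\E_0\widetilde Y^2\le1+N^{-\nu}$. So $\E_0(1-\widetilde Y)^2\le3N^{-\nu^2}$. The total variation distance between $P_0$ and the average of the $P_{ij}$ is therefore at most
\[
\E_0(1-\widetilde Y)_+\le\sqrt3\,N^{-\nu^2/2},
\]
which is at most $2\gamma$ for small $\kappa$. Any $\widehat K$ defines a test between these two laws, and the two error probabilities of a test sum to at least $1-2\gamma$.
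\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:loc}]
\textbf{Step 1.} We reduce to $K$ independent tests. Take $f,g\in\mathcal F$ with $\|f-g\|_\infty\ge\kappa$, and an integer $1\le w\le\Delta$. For $\tau\in\{0,1\}^K$, let the density alternate between $f$ and $g$, with
\[
\eta_k=1+(2k-1)\Delta+w\tau_k.
\]
These laws lie in $\mathcal Q_K$. The bit $\tau_k$ decides whether one block of $w$ observations has density $f$ or $g$, and it affects nothing else. Under the uniform prior, $\tau$ can thus be recovered with probability at most $(1-E_w)^K$, where
\[
E_w=\frac12\int\min\{f^{\otimes w},g^{\otimes w}\}.
\]
An estimator that satisfies \eqref{eq:success} with $\epsilon<w/2$ recovers $\tau$. Since $e^{-2\alpha}<1-\alpha$,
\begin{equation}\label{eq:reduction}
KE_w\ge2\alpha\quad\Longrightarrow\quad\epsilon^*_\alpha(\mathcal Q_K)\ge w/2.
\end{equation}
If a choice below gives $w\le0$, the bound $\epsilon^*_\alpha\ge w/2$ is trivial.

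\medskip\noindent\textbf{Step 2.} We prove (i). Let $\rho=\int\sqrt{fg}$. For small $\kappa$ take $f=f_0(1-z_1)$ and $g=f_0(1+z_1)$. By \eqref{eq:z} and $\sqrt{1-x}\ge1-(x+x^2)/2$,
\begin{equation}\label{eq:affinity}
\rho=\int f_0\sqrt{1-z_1^2}\ge e^{-(1+\nu)\iota/2}.
\end{equation}
For the remaining $\kappa\le B$, take $g_*=\pi_B$, and let $f_*$ be its translate by a vector whose length is the radius of its support. Then $g_*(0)-f_*(0)=B$ and $\int\sqrt{f_*g_*}>0$. In both cases $\rho\ge e^{-CH}$ for a constant $C$.

Le Cam's inequality \citep[Lemma~2.3]{Tsybakov} gives $E_w\ge\rho^{2w}/4$. So \eqref{eq:reduction} applies whenever $2CwH\le\log\{K/(8\alpha)\}$. Since $K/\alpha\ge10$, the right side is at least a constant multiple of $\log(K/\alpha)$.

\medskip\noindent\textbf{Step 3.} We prove (ii), using the first pair of Step 2. Let $S$ be the sum of $\log(g/f)$ over $w$ independent draws from the density $\sqrt{fg}/\rho$. By Jensen's inequality,
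\[
2E_w=\rho^w\,\E e^{-|S|/2}\ge\rho^we^{-\E|S|/2}.
\]
We have $\sqrt{1-z^2}\log\frac{1+z}{1-z}=2z+O(|z|^3)$. By \eqref{eq:z}, each summand of $S$ has mean $O(\kappa\iota)$ and second moment $O(\iota)$. For small $\kappa$ it follows that
\[
\E|S|\le C\kappa w\iota+C\sqrt{w\iota}\le\nu w\iota+C_\nu.
\]
With \eqref{eq:affinity}, this gives $E_w\ge2\exp\{-(1+2\nu)w\iota/2-C'_\nu\}$ for a constant $C'_\nu$. Apply \eqref{eq:reduction} with
\[
w=\min\Bigl\{\Delta,\ \Bigl\lfloor\frac{2\{\log(K/\alpha)-C'_\nu\}}{(1+2\nu)(1+\nu)H}\Bigr\rfloor\Bigr\},
\]
and choose $\nu$ small in terms of $\gamma$. The rounding is absorbed in $C_\gamma$.
\end{proof}

\section{Proofs of Theorem~\ref{thm:minimax} and Corollary~\ref{cor:holder}}

\begin{proof}[Proof of Theorem~\ref{thm:minimax}]
Let $K_0=\lfloor(T/\Delta-1)/2\rfloor$. Then $K_0\ge1$ and $K_0\ge T/(5\Delta)$.

(a) Uniform consistency implies $\epsilon^*_\alpha(\mathcal Q_{K_0})=o(\Delta)$ for every fixed $\alpha$. Fix $\alpha\le1/10$ so small that $c\log(1/\alpha)\ge B^{p+2}$, with $c$ from Lemma~\ref{lem:loc}(i). That lemma gives
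\[
\epsilon^*_\alpha(\mathcal Q_{K_0})\ge\tfrac14\min\{\Delta,\ c\,\kappa^{-(p+2)}\log(T/\Delta)\},
\]
which proves the second condition in \eqref{eq:phase}.

Suppose that the first condition fails. Then, for some $\gamma\in(0,1/4)$, we have $\kappa^{p+2}\Delta\le(1-2\gamma)\frac p{p+2}C_\star\log T$ along a subsequence. By the second condition, $\Delta=T^{1-o(1)}$ along it. Hence $\kappa\to0$ and $p\log(1/\kappa)\ge(\frac p{p+2}-o(1))\log T$. Lemma~\ref{lem:snr} now contradicts consistency.

(b) For large $T$ we have $\kappa^{p+2}\ge1/T$, so $p\log_+(1/\kappa)\le\frac p{p+2}\log T$. Also $\log\{T/(\alpha\Delta)\}=o(\kappa^{p+2}\Delta)$. So, for every small fixed $\gamma$, condition \eqref{eq:snr} eventually holds throughout $\mathcal Q$. Since $K\le T/\Delta$, the bound \eqref{eq:error} is $o(\Delta)$.

(c) We have $\log(K/\alpha)\to\infty$ and $\log(K/\alpha)=o(\kappa^{p+2}\Delta)$. If $\kappa\to0$, the claim follows from \eqref{eq:error} and Lemma~\ref{lem:loc}(ii), with $\gamma$ arbitrarily small. None of our estimators uses $K$, so in both regimes the statement for $\mathcal Q$ follows from $\mathcal Q_{K_0}\subset\mathcal Q$ and $K\le T/\Delta$.

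It remains to treat $\kappa\to\kappa_0>0$. The pair $(f_*,g_*)$ from Appendix~\ref{app:C} shows that $\Ch(\kappa_0)<\infty$. Also $\Ch(\kappa_0)>0$, because for $f,g\in\mathcal F$ with $\|f-g\|_\infty\ge\kappa_0$,
\[
2\,\Ch(f,g)\ge\int(\sqrt f-\sqrt g)^2\ge\|f-g\|_2^2/(4B)\ge H(\kappa_0).
\]

\medskip\noindent\textbf{Step 1.} We prove the lower bound. Let $c>\Ch(\kappa_0)$. Take $f,g\in\mathcal F$ with $\Ch(f,g)<c$ and, after translating and relabeling, $g(0)-f(0)\ge\kappa_0$. Replace $(f,g)$ by $(1-\nu)(f,g)+\nu(f_*,g_*)$. Each $\rho_s$ stays above $1-\nu$ times its former value, so $\Ch(f,g)<c$ still holds for small $\nu$. The jump is now at least $(1-\nu)\kappa_0+\nu B$, which is at least $\kappa$ for large $T$.

The theorem of \citet{Chernoff} states that $-w^{-1}\log E_w\to\Ch(f,g)$ as $w\to\infty$. So \eqref{eq:reduction} applies with $w=\lfloor c^{-1}\log\{K/(2\alpha)\}\rfloor$ for large $T$. Now let $c\downarrow\Ch(\kappa_0)$.

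\medskip\noindent\textbf{Step 2.} We compactify the class. Let $\mathcal K(u)$ be the set of pairs of $L$-Lipschitz functions $f,g:\R^p\to[0,B]$ with integrals at most one and $\max_{[0,1]^p}|f-g|\ge u$. By the Arzel\`a--Ascoli theorem and Fatou's lemma, it is compact under locally uniform convergence. We regard $f$ and $g$ as probability densities on $\R^p\cup\{\infty\}$, by adding a unit atom at $\infty$ to Lebesgue measure and putting the missing mass there.

We claim that $\Ch(f,g)\ge\Ch(\kappa_0)$ on $\mathcal K(\kappa_0)$. For large $A$, let
\[
f_A=\min\{f,L(A-\|\cdot\|)_+\},\qquad \tilde f=f_A+\Bigl(1-\int_{\R^p}f_A\Bigr)\pi,
\]
where $\pi\in\mathcal F$ is supported in $\{\|y\|>A\}$. Define $\tilde g$ with the same $\pi$. Then $\tilde f,\tilde g\in\mathcal F$, and they agree with $f,g$ on $\{\|y\|\le A-B/L\}$. So $\Ch(\tilde f,\tilde g)\ge\Ch(\kappa_0)$. The coefficients of $\pi$ are at least $f(\infty)$ and $g(\infty)$. Hence, for all $s$,
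\[
\rho_s(\tilde f,\tilde g)\ge\rho_s(f,g)-\int_{A-B/L<\|y\|<\infty}(f+g).
\]
Letting $A\to\infty$ proves the claim.

\medskip\noindent\textbf{Step 3.} We construct a finite list of scores. Fix $0<c'<c<\Ch(\kappa_0)$. Given $(f,g)\in\mathcal K(\kappa_0)$, choose $s\in(0,1)$ with $\rho_s(f,g)<e^{-c}$. Let $f_\nu=f+\nu(f+g)$ and $g_\nu=g+\nu(f+g)$. The function $\chi=\log(g_\nu/f_\nu)$, set to $0$ where $f+g=0$, is bounded. For small $\nu$,
\begin{equation}\label{eq:tilt}
\int e^{s\chi}f<e^{-c},\qquad\int e^{-(1-s)\chi}g<e^{-c},
\end{equation}
since both integrals are at most $\rho_s(f_\nu,g_\nu)$, which tends to $\rho_s(f,g)$ as $\nu\to0$.

These inequalities remain true if we reset $\chi$ to $\chi(\infty)$ outside a large ball. After that, both integrals are continuous functions of $(f,g)\in\mathcal K(0)$. By compactness, finitely many of the open sets defined by \eqref{eq:tilt} cover $\mathcal K(\kappa_0)$. The compact sets $\mathcal K(u)$ decrease to $\mathcal K(\kappa_0)$ as $u\uparrow\kappa_0$, so the same open sets cover $\mathcal K(\kappa_1)$ for some $\kappa_1\in(0,\kappa_0)$.

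Let $\Xi$ consist of these finitely many pairs $(\chi,s)$ and their translates by $\Z^p$. Every $f,g\in\mathcal F$ with $\|f-g\|_\infty\ge\kappa_1$ satisfy \eqref{eq:tilt} for some member of $\Xi$.

\medskip\noindent\textbf{Step 4.} We prove the upper bound. Let $m=\lfloor\Delta/4\rfloor$ and run Algorithm~\ref{alg} at level $\alpha/2$. For large $T$ we have $\kappa\ge\kappa_1$, and with probability at least $1-\alpha/2$ the algorithm returns $\widehat K=K$ with errors at most $m$. In that case $a=m\lfloor\hat\eta_k/m\rfloor$ is one of the three multiples of $m$ for which $\eta_k\in[a-m,a+2m)$.

Fix $k$ and one such $a$. The blocks $[a-2m,a-m)$ and $[a+2m,a+3m)$ are samples from the densities $f$ and $g$ on the two sides of $\eta_k$. Use them to estimate the two integrals in \eqref{eq:tilt}, for all members of $\Xi$. Up to additive constants, the integrands are lattice translates of finitely many bounded functions with compact support. After rescaling them, Lemma~\ref{lem:union} applies with $\sigma^2=m$, $V=O(m)$ and $u$ a small multiple of $m$. So all the estimates are accurate to within $(e^{-c'}-e^{-c})/2$, except with probability $Ce^{-m/C}$.

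Select a member of $\Xi$ whose two estimates are at most $(e^{-c'}+e^{-c})/2$. On the event just described it exists, and its two integrals are at most $e^{-c'}$. Let $\xi_t=\chi(X(t))$ on $[a-m,a+2m)$, extended by $-c'/s$ on the left and by $c'/(1-s)$ on the right. Conditionally on the two blocks, apply Lemma~\ref{lem:locator} with $J=2c'$, a fixed $q$, and $\ell=\log(48qK/\alpha)$. The estimator uses $\widehat K$ for $K$ and rounds the locator to an integer.

A union bound over the $3K$ pairs $(k,a)$ shows that all errors are at most $(1+1/q)\ell/(2c')+q$, except with probability
\[
\alpha/2+3KCe^{-m/C}+\alpha/4.
\]
This is at most $\alpha$ for large $T$, because $\log(K/\alpha)=o(m)$. Finally let $q\to\infty$ and $c'\uparrow\Ch(\kappa_0)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:holder}]
(i) Let $d=g-f$ with $f,g\in\mathcal F_\beta$, and let $\kappa=\|d\|_\infty$. Choose $x_0$ with $|d(x_0)|\ge3\kappa/4$. The Taylor polynomial of $d$ at $x_0$ is bounded by $(1+2L)\kappa$ within distance $\kappa^{1/\beta}$ of $x_0$. By the equivalence of norms on polynomials of bounded degree,
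\[
|d(y)-d(x_0)|\le(Cr+2Lr^\beta)\kappa\qquad\text{for }\|y-x_0\|\le r\kappa^{1/\beta},\quad r\le1.
\]
For a small constant $r$ the right side is at most $\kappa/4$. So there is a peak of height $\kappa/2$ with $c_0=r$. For densities that are Lipschitz on $\mathcal X$, the same bound with $\beta=1$ holds for $y\in\mathcal X$. The interior ball condition then gives a peak of height $\kappa/2$ with a smaller $c_0$.

The hypothesis of (i) implies $\log_+(2/\kappa_k)\le\log(2T)$. It therefore implies \eqref{eq:gsnr} for the heights $\kappa_k/2$, with $\gamma=1/2$. The conclusion follows from \eqref{eq:gerror}.

(ii) In Appendix~\ref{app:C}, take for $f_0$ a smooth, compactly supported density that equals a constant $B'>0$ on a ball. Dilate it until it belongs to the class with parameters $L/2$ and $B/2$. Take $d=\kappa\,\Theta(\cdot/(A\kappa^{1/\beta}))$, where $\Theta$ is smooth, odd and compactly supported with $\|\Theta\|_\infty=1$, and $A$ is a large constant. For small $\kappa$ we then have $f_0(1\pm z_j)\in\mathcal F_\beta$, $\iota\asymp\kappa^{2+p/\beta}$ and $N_0\gtrsim\kappa^{-p/\beta}$.

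The proof of Lemma~\ref{lem:loc}(i) for small $\kappa$ is unchanged. So is the proof of Lemma~\ref{lem:snr}, once \eqref{eq:weak} is verified. With $y=\kappa^{2+p/\beta}\Delta$ and $\kappa$ small,
\[
\log T=\log(T/\Delta)+\log y+(2+p/\beta)\log(1/\kappa)\le y+C\log N.
\]
Hence $y\le c\log T$ implies $y\le2cC\log N$, which gives \eqref{eq:weak} with $\nu=1/4$ when $c$ is small.
\end{proof}

\end{document}
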